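\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Gd}{\mathcal{G}}
\DeclareMathOperator{\td}{td}
\let\leq\leqslant
\let\geq\geqslant

\title{Centered colorings of planar graphs with $p^{8/3+o(1)}$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Centered chromatic numbers and weak coloring numbers are two basic
measures of sparsity, and their growth on planar graphs is a
well-known question in the area. The maximum $p$-centered chromatic
number of a planar graph is known to be $\Omega(p^2\log p)$, and the
product structure theorem shows that it is $\Oh(p^3\log p)$. We prove
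that it is $\Oh(p^{8/3}\log^{25}p)$. In particular, planar graphs
need polynomially fewer colors than graphs of treewidth $3$.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and logarithms are binary.
A vertex coloring of a graph $G$ is \emph{$p$-centered} if every
connected subgraph that receives at most $p$ colors has a color
occurring on exactly one of its vertices. The least number of colors
in such a coloring is the \emph{$p$-centered chromatic number}
$\chi_p(G)$. These numbers lead from the chromatic number to
treedepth:
\[
\chi(G)=\chi_1(G)\leq\chi_2(G)\leq\cdots\leq\td(G).
\]
They are due to Ne\v{s}et\v{r}il and Ossona de
Mendez~\cite{NO06,NO08}, who showed that a class has bounded
expansion exactly when each $\chi_p$ is bounded on it. Any $p$
classes of a $p$-centered coloring induce a subgraph of treedepth at
most $p$. Many algorithms for sparse graphs rest on this fact, and
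their running times depend on the number of colors.

Planar graphs are the main test case. Pilipczuk and
Siebertz~\cite{PS21} proved the first polynomial bound,
$\Oh(p^{19})$. D\k{e}bski, Felsner, Micek, and
Schr\"oder~\cite{DFMS21} deduced the bound $\Oh(p^3\log p)$ from the
product structure theorem~\cite{DJMMUW20}, and constructed planar
graphs that need $\Omega(p^2\log p)$ colors. Joret and
Micek~\cite{JM22} obtained the same lower bound for the weak coloring
numbers of Kierstead and Yang~\cite{KY03}, where the upper bound
of~\cite{HOQRS17} is cubic. They pointed out that essentially the
same gap appears for weak coloring numbers, for centered chromatic
numbers, and for the fractional treedepth fragility rates
of~\cite{DS20}. Hodor, La, Micek, and Rambaud~\cite{HLMR26} have
since determined all three parameters up to a factor $\Oh(p)$ in
every proper minor-closed class. They close the planar gap when the
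treewidth is bounded, and record the general planar case as open.
Table~\ref{tab} collects the relevant bounds.

\begin{table}[ht]
\centering
\begin{tabular}{l|cl}
\toprule
class & maximum of $\chi_p$ & \\
\midrule
outerplanar & $\Theta(p\log p)$ & \cite{DFMS21}\\[1ex]
planar, treewidth $\leq k$ ($k\geq3$) & $\Theta_k(p^2\log p)$
  & \cite{DFMS21,HLMR26}\\[1ex]
planar & $\Omega(p^2\log p)$ and $\Oh(p^3\log p)$ & \cite{DFMS21}\\
 & $\Oh(p^{8/3}\log^{25}p)$ & this paper\\[1ex]
treewidth $\leq k$ & $\binom{p+k}{k}$ & \cite{PS21,DFMS21}\\[1ex]
$K_t$-minor-free & $\Omega_t(p^{t-2})$ and $\Oh_t(p^{t-1})$
  & \cite{DFMS21,HLMR26}\\
\bottomrule
\end{tabular}
\caption{Centered chromatic numbers in some minor-closed classes.}
\label{tab}
\end{table}

Our result lowers the exponent for planar graphs.

\begin{theorem}\label{thm:main}
For every $p\geq2$ and every planar graph $G$,
\[
\chi_p(G)=\Oh(p^{8/3}\log^{25}p).
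\]
\end{theorem}

\begin{corollary}
Every planar graph has a coloring with $p^{8/3+o(1)}$ colors in
which, for each $i\leq p$, any $i$ color classes induce a subgraph of
treedepth at most $i$.
\end{corollary}

We do not determine the true exponent, and we have not optimized the
power of the logarithm.

Here is the idea. The earlier proofs for planar graphs order the
vertices, and forbid at each vertex the colors of about $p^3$ earlier
ones, so that the first vertex of a connected subgraph $H$ has a
unique color. We forbid only about $p^{8/3}$ colors, those of the
\emph{guards} of the vertex. It may then happen that no vertex of $H$
guards all the others. In that case we find, for some $d$, many more
than $p/d$ vertices of $H$ whose colors are unique within their own
part of the graph and are used elsewhere only at depth about $d$.
Different parts have almost disjoint palettes, so repeating all these
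colors forces $H$ to go deep into many more than $p/d$ other parts.
Each such visit costs about $d$ new colors, which is too much.

Several ingredients are borrowed. Cutting a triangulation along
breadth-first search paths comes from~\cite{PS21,DJMMUW20}, and the
nesting of our discs resembles the decompositions
in~\cite{HOQRS17,HLMR26}. Lemma~\ref{lem:ruler} is the dyadic ordering
of a path used in~\cite{DFMS21,JM22}, and combining it greedily with
local distinctness follows the treatment of outerplanar graphs
in~\cite{DFMS21}. Our palettes are a variant of cover-free
families~\cite{EFF85}, which Linial~\cite{L92} applied to graph
coloring.

Section~\ref{sec:ladders} contains the planar tool, and
Section~\ref{sec:cells} uses it to decompose the graph. The coloring
is defined in Section~\ref{sec:coloring}. Section~\ref{sec:cheap}
studies subgraphs with few colors, and Section~\ref{sec:proof}
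completes the proof. Section~\ref{sec:open} lists open problems.

\section{Ladders}\label{sec:ladders}

As $\chi_p$ is monotone in $p$ and under taking subgraphs, we assume
that $p$ is large and that $G$ is a plane triangulation. Put
$\lambda=\lceil\log p\rceil$. All implicit constants are absolute.

A \emph{disc} is a cycle of $G$, its \emph{boundary}, together with
everything drawn inside it. Its vertices off the boundary are
\emph{interior}; we also say that they lie \emph{inside} the disc. A
\emph{chord} is an edge of the disc that joins two boundary vertices
and is not on the boundary. Suppose that each interior vertex has a
designated neighbor, its \emph{parent}, and that following parents
always leads to the boundary. The path so obtained from $v$ is the
\emph{trail} of $v$. The trail of a boundary vertex is that vertex
alone.

\begin{lemma}\label{lem:ladder}
Let $\Delta$ be a disc with parents as above, whose boundary vertices
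are partitioned into two nonempty subpaths $Y$ and $B$. Let $W$ be a
set of interior vertices whose parents all lie in $W\cup B$. Then
there are $Y$--$B$ paths $Q_1,\dots,Q_n$, called \emph{rungs}, and
proper subdiscs of $\Delta$, called \emph{pockets}, as follows. Each
rung consists of an edge and the trails of its ends. Each pocket lies
between two consecutive rungs, its \emph{sides}, and no two pockets
have the same pair of side indices. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q_1$ and $Q_n$ are the two boundary edges between $Y$ and $B$,
the ends of the rungs appear in order along $B$, and every edge
between $Y$ and $W$ is on a rung.
\item Every interior vertex is on a rung or inside exactly one
pocket. The boundary of a pocket consists of a possibly empty subpath
of $Y$ or of $B$, and of at most four pieces of trails formed by
interior vertices of its sides. A pocket meeting $Y$ has no vertex in
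$W\cup B$.
\item Each set $I(v)=\{i: v\in Q_i\}$ is an interval, and
$|I(v)|\leq2$ if $v$ is interior and not in $W$.
\item Let $H$ be a connected subgraph inside $\Delta$. If $H$ meets
no rung, it lies inside one pocket. Otherwise
$J(H)=\bigcup_{v\in H}I(v)$ is an interval, and every pocket with a
vertex of $H$ inside has a side whose index is in $J(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex red if its trail ends in $Y$, and blue otherwise. Thus
$W$ is blue. Every triangle has zero or two bichromatic edges, and
the boundary has exactly two. No closed curve crosses only
bichromatic edges, since a vertex enclosed by it has a monochromatic
trail to the boundary. So the bichromatic edges form a single
sequence $e_1,\dots,e_m$, from one boundary edge to the other, in
which consecutive edges share a triangle.

Let $Q(e_j)$ consist of $e_j$ and the trails of its ends. This path
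cuts $\Delta$ into a left and a right part. A trail that meets it
follows it from then on. Hence $Q(e_{j'})$ lies in the closed left
part if $j'<j$, and in the closed right part if $j'>j$. It follows
that the indices $j$ with $v\in Q(e_j)$ form an interval, for every
$v$.

Put $j_1=1$. Given $j_i<m$, let $j_{i+1}$ be the largest $j>j_i$ such
that $Q(e_j)$ and $Q(e_{j_i})$ share an interior vertex outside $W$,
and let $j_{i+1}=j_i+1$ if there is no such $j$. The rungs are
$Q_i=Q(e_{j_i})$. The maximal choice gives (iii). If $j$ is skipped,
then $Q(e_j)$ has an interior vertex outside $W$, so $e_j$ does not
join $Y$ to $W$. This gives (i).

Suppose that $Q_i$ and $Q_{i+1}$ share an interior vertex
$w\notin W$. Then their trails of the color of $w$ merge at $w$ or
earlier. The area between the two rungs is a disc, which we take as
the pocket. If $w$ is red, the pocket avoids $Y$. If $w$ is blue, the
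blue vertices on its boundary have $w$ on their trails, so they are
not in $W\cup B$.

Otherwise $e_{j_i}$ and $e_{j_{i+1}}$ lie on a common triangle. The
area between the rungs consists of this triangle and possibly of one
more disc, which we take as the pocket. It is bounded by the third
edge of the triangle, pieces of the trails of its ends, and a
possibly empty subpath of the boundary of $\Delta$. So its boundary
is monochromatic.

In both cases, a pocket meeting $Y$ has no boundary vertex in
$W\cup B$. It has no interior vertex in $W$ either, because the trail
of such a vertex stays in $W\cup B$. This proves (ii). Finally, (iv)
holds because $H$ cannot pass from the left of a rung to its right
without meeting it.
\end{proof}

We call this structure a \emph{ladder}. The next lemma lets all
indices of an interval agree on a common choice.

\begin{lemma}\label{lem:ruler}
Let $\Phi$ be a finite set of integers. One can assign to every
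integer $i$ a set $\Phi[i]\subseteq\Phi$ of size $\Oh(\lambda)$ with
the following property. If $J$ is an interval with
$1\leq|J\cap\Phi|\leq p^2$, then some element of $J\cap\Phi$ lies in
$\Phi[i]$ for all $i\in J$.
\end{lemma}

\begin{proof}
Number the elements of $\Phi$ consecutively in increasing order. For
each $j$ with $0\leq j\leq2\lambda$, consider those whose number is
divisible by $2^j$, and put in $\Phi[i]$ the largest one that is at
most $i$ and the smallest one that is at least $i$. Given $J$, take
the largest $j\leq2\lambda$ for which $J$ contains such an element.
This element is unique, so it lies in $\Phi[i]$ for every $i\in J$.
\end{proof}

\section{Cells and guards}\label{sec:cells}

Choose powers of two $L+1$ and $q$, a multiple $P$ of $L$, and a
multiple $N$ of $P$, such that
\[
1\leq\frac{L+1}{p^{1/3}}<2,\qquad 16\leq\frac qp<32,\qquad
1\leq\frac{P}{p\lambda^6}<2,\qquad
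1\leq\frac{N}{p^{8/3}\lambda^{24}}<2.
\]
Put $\Lambda=\lceil p^{2/3}\rceil$ and $R=\lceil p\lambda^2/L\rceil$.
Fix a breadth-first search (BFS) tree rooted on the outer triangle.
The \emph{height} $h(v)$ is the distance from $v$ to the root.

\subsection{Cells}

We partition the vertices off the outer triangle into \emph{cells},
which form a rooted tree. A cell $C$ is built in a disc $\Delta_C$,
consists of the interior vertices of the rungs of some ladders, and
has a \emph{stage} number. We begin with an opening cell of stage $0$
in the disc bounded by the outer triangle. To \emph{restart} in a
disc is to cut it along all its chords, and to build in each piece an
opening cell of the next stage, as a child of the current cell. Discs
without interior vertices are discarded. The process ends because
pockets are proper subdiscs.

\paragraph{Opening cells.}
Here $\Delta_C$ has no chord. Split its boundary arbitrarily, and
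apply Lemma~\ref{lem:ladder} with the BFS parents and $W=\emptyset$.
This gives the \emph{opening ladder}. Pockets meeting the boundary of
$\Delta_C$ are \emph{forward pockets}. Restart in all other pockets.

\paragraph{Ordinary cells.}
Each forward pocket is the disc $\Delta_C$ of an \emph{ordinary}
child cell $C$ of the same stage. Let $Y$ be the subpath of its
boundary that lies on the boundary of the disc which opened the
stage, and let $B$ be the rest of its boundary. The path $B$ is
nonempty, as that disc has no chord.

The \emph{level} $f(v)$ is the distance from $B$ to $v$ in
$\Delta_C-Y$, possibly infinite. Let $W$ be the set of interior
vertices of level at most $L$. Give each vertex of $W$ a parent whose
level is smaller by one, and give every other interior vertex its BFS
parent. Lemma~\ref{lem:ladder} yields the \emph{main ladder} of $C$.
Its pockets meeting $Y$ are \emph{forward pockets}, and the others
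are \emph{side pockets}. We refine each side pocket in $\Lambda$
rounds, and then restart in all resulting discs.

A round treats each current disc $\Delta'$ as follows. Call the
boundary vertices of $\Delta'$ \emph{old}. We repeatedly replace a
disc by the pockets of a \emph{refining ladder}, obtained from
Lemma~\ref{lem:ladder} with the same parents and with $\emptyset$ in
place of $W$. The old vertices in $B$ will always form a subpath of
the boundary, or the whole boundary. In the latter case we do nothing.
Otherwise:
\begin{enumerate}
\item If some old vertex is in $B$, use a ladder that separates this
subpath from the rest of the boundary.
\item While some disc avoids $B$, and has on its boundary an old
vertex in $W$ and at least one more old vertex, use a ladder in this
disc. If it has at least two old vertices in $W$, split its boundary
so as to divide them evenly. If it has just one, split that vertex
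from the rest of the boundary.
\end{enumerate}
By Lemma~\ref{lem:ladder}(ii), every disc present at the end of the
round satisfies:
\begin{equation}\label{eq:round}
\text{its old vertices all lie in $B$, or none lies in $W\cup B$, or
it has only one.}
\end{equation}
Each ladder adds at most $4L$ vertices of $W$ to the boundary of a
pocket. So, by induction, no boundary has more than $p^2$ vertices in
$W$, and the ladders of a round are nested to depth $\Oh(\lambda)$.

\medskip
The vertices of $C$ in $W$ are \emph{ball vertices}. They are
\emph{tree vertices} if they lie on the main ladder, and
\emph{fillers} otherwise. All other vertices of cells are \emph{leg
vertices}. They are \emph{first legs} if they lie on an opening or
main ladder, and \emph{side legs} otherwise. The construction has the
following properties.
\begin{enumerate}[label=(D\arabic*)]
\item A rung has at most two leg vertices of each height, and at most
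two ball vertices of each level.
\item A forward pocket contains no vertex of $W$. For an ordinary
cell, $B$ consists of leg vertices of the parent cell, and is a
concatenation of at most four paths on which $h$ is monotone.
\item The boundary of a side pocket of $C$, or of a disc in which $C$
restarts, lies in $C\cup B$ (in $C$, if $C$ is an opening cell). So
all its vertices belong to the stage of $C$.
\end{enumerate}
If a connected subgraph $H$ avoids the outer triangle, we can follow
it down the decomposition until it first meets a rung. This gives the
\emph{first ladder} of $H$, whose disc has $H$ inside. The cell of
this ladder is the \emph{top cell} of $H$.

\subsection{The main ladder}

Fix a main ladder $Q_1,\dots,Q_n$. An index $i$ is \emph{short} if
$Q_i$ has no leg vertex, and \emph{long} otherwise. The indices $1$
and $n$ are short. A long rung has exactly one tree vertex on each of
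the levels $1,\dots,L$.

For a tree vertex $v$, let $\pi(v)$ be the least short index in
$I(v)$ if there is one, and the least index in $I(v)$ otherwise. We
call $v$ \emph{short} or \emph{long} according to $\pi(v)$. The
\emph{birth} $\beta(i)$ of an index is the least level of a tree
vertex $v$ with $\pi(v)=i$, or $L+1$ if there is none. The intervals
$I(v)$ grow along trails. Therefore
\begin{equation}\label{eq:own}
\pi(v)=i\quad\text{for every tree vertex $v\in Q_i$ with }
f(v)\geq\beta(i).
\end{equation}
Let $A_\ell$ be the set of long indices of birth at most $\ell$.

For a long index $i$, let $\tau(i)$ be the least $\ell$ such that, on
each side of $i$, at least $L$ elements of $A_\ell$ lie strictly
between $i$ and the nearest short index. Put $\tau(i)=\infty$ if
there is no such $\ell$. A long index $i$ is \emph{marginal} if
$\beta(i)<\tau(i)$. Between two consecutive short indices there are
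at most $2L$ marginal indices of each birth, hence fewer than $p^2$
in all. Define
\[
\delta_i(\ell)=\max\bigl\{1,\ \min\{\ell-\tau(i),\,L-\ell\}\bigr\}.
\]
The \emph{depth} of a long vertex $v$ is $\delta_{\pi(v)}(f(v))$, and
its \emph{class} is the largest power of two not exceeding its depth.

For $1\leq m\leq L$, let $2^a$ be the largest power of two dividing
$m$, and put $m^{\pm}=m\pm2^a$. Thus $0\leq m^-<m^+\leq L+1$. Take
$i^*\in A_m$, and consecutive elements $i_1<\dots<i_q$ of $A_{m^+}$
with $i^*\in\{i_1,i_q\}$. These data define a \emph{cluster}: the set
of long vertices $v$ on $Q_{i_1},\dots,Q_{i_q}$ such that
\[
m^-<f(v)<m^+\qquad\text{and}\qquad|I(v)\cap A_m|<2q.
\]
For $0\leq j\leq\log q$, \emph{tier} $j$ of the cluster consists of
its vertices on the rungs $Q_{i_s}$ with $2^j\mid s$. It has at most
$q_j=q/2^j$ vertices on each level. The cluster is \emph{near} an
index $i$ if $i^*\in A_m[i]$, in the notation of
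Lemma~\ref{lem:ruler}.

A level lies in $(m^-,m^+)$ for at most one $m$ per value of $a$. So
each level meets $\Oh(\lambda^2)$ clusters near a given index. Also,
each vertex $v$ lies in $\Oh(q\lambda)$ clusters, since $i^*$ must
belong to $I(v)\cap A_m$ or be one of the $q$ elements of $A_{m^+}$
next to $I(v)$ on either side.

\subsection{Guards}

To each index $i$ of each ladder we assign a set $\Gd(i)$ of interior
vertices of rungs. In an opening or refining ladder, $\Gd(i)$
consists of the interior vertices of $Q_i$ and of the rungs indexed
by $\{1,\dots,n\}[i]$. In a main ladder it consists of:
\begin{enumerate}[label=(G\arabic*)]
\item the interior vertices of $Q_i$ and of the rungs indexed by
$\Phi[i]$, where $\Phi$ ranges over the set of long indices, the set
of marginal indices, and, for each $\ell\leq L$, the set of short
indices of birth $\ell$;
\item if $i$ is long, every vertex $v$ with $f(v)\geq\tau(i)$ that
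lies in some tier $j$ of a cluster near $i$, where
$q_j\,\delta_i(f(v))\leq2p\lambda^6$.
\end{enumerate}
The number of vertices in (G2) is at most
$\sum_{\tau(i)\leq\ell\leq L}\Oh(\lambda^2)\cdot
2p\lambda^6/\delta_i(\ell)=\Oh(p\lambda^9)$. So $\Gd(i)$ has
$\Oh(p\lambda^9)$ ball vertices in a main ladder, and $\Oh(L\lambda)$
in a refining ladder. In every ladder it has $\Oh(\lambda)$ leg
vertices of each height.

Let $z$ lie inside the disc of a ladder. Its \emph{guards} in this
ladder are the vertices of $\Gd(i)\cup\Gd(i+1)$ if $z$ is inside a
pocket with sides $Q_i$ and $Q_{i+1}$. They are those of
$\Gd(\pi(z))$ if $z$ is a tree vertex of the ladder, and those of
$\Gd(\min I(z))$ if $z$ is any other vertex of a rung. Let $\Gd_C(z)$
be the set of guards of $z$ in all ladders of $C$. It is the same for
all $z$ inside the disc of a given child of $C$.

A proper ancestor $C$ of a cell $C'$ is \emph{visible} from $C'$ if
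their stages differ by at most $p$, and at most $R+1$ cells after $C$
on the path to $C'$ (including $C'$) have the stage of $C$. There are
$\Oh(pR)$ visible cells. In each stage, at most one of them has $C'$
inside a side pocket. Hence the union of $\Gd_C(z)$ over visible
cells $C$, which is the same for all $z\in C'$, contains
\begin{equation}\label{eq:ballcount}
\Oh(pR\cdot p\lambda^9+p\cdot\Lambda\lambda\cdot L\lambda)\leq N/2
\end{equation}
ball vertices. For each height, the number of leg vertices in this
union is
\begin{equation}\label{eq:legcount}
\Oh(pR\cdot\lambda+p\cdot\Lambda\lambda\cdot\lambda)\leq N/(2P).
\end{equation}

\section{The coloring}\label{sec:coloring}

There are five \emph{kinds} of vertices in cells: long, short,
filler, first leg, and side leg. We divide the colors into disjoint
\emph{pools}. There is a pool of $N$ colors for each class of long
vertices, one for short vertices, and one for fillers. For each of
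the two kinds of leg vertices and each height modulo $P$, there is a
pool of $N/P$ colors. The outer triangle gets three private colors.
Altogether we use $\Oh(\lambda N)=\Oh(p^{8/3}\log^{25}p)$ colors.

\subsection{Palettes}

Partition the residues modulo $P$ into \emph{bands} of $L$
consecutive residues. The bands are cyclically ordered. The
\emph{anchor} of a side pocket is the pair of bands containing the
heights of the ends in $B$ of its two sides. A \emph{window} is a set
of heights of the form $[wP,(w+1)P)$ with $w$ an integer.

Each cell is divided into \emph{units}. Every unit will get a
\emph{key}, and every vertex will get a \emph{label}, which
determines its pool. Below, $\alpha\in\{1,\dots,p^3\}$,
$\rho\in\{1,\dots,P\}$ and $\gamma\in\{1,\dots,\lambda^4\}$, and
heights are recorded modulo $P$.
\begin{itemize}
\item The tree vertices of $C$ form one unit. Its key is the
\emph{tree key} $\kappa(C)=(\nu,\alpha)$. Here $\nu$, the \emph{name}
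of $C$, records the stage of $C$ and the number of its ancestors in
that stage, both modulo $p+1$. A label is $(h,f,d,\rho,\gamma)$,
where $d$ is the class, or $0$ for a short vertex. An opening cell
also gets such a key, for its empty unit.
\item The fillers in side pockets with a given anchor form a unit. A
label is $(h,f,\rho)$.
\item The first legs in a given window form a unit. So do the side
legs in a given window and in side pockets with a given anchor. A
label is $(h,\rho)$.
\end{itemize}
The key of a unit of the last two types consists of $\kappa(C)$, the
kind, the anchor if any, and a further entry $\alpha$. We say that it
\emph{extends} $\kappa(C)$.

A \emph{pair} is a possible key together with a possible label for
it. A \emph{box} is the set of pairs with a given tree key or filler
key whose height lies in a given band. In the first case it is a
\emph{tree box}. There are fewer than $p^3$ colors, fewer than $p^3$
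labels per key, fewer than $p^7$ tree boxes, and fewer than $p^{13}$
keys and boxes in all.

\begin{lemma}\label{lem:palettes}
One can give each pair $4\lambda$ \emph{candidate} colors from its
pool, so that different pairs with the same key have no common
candidate and the following hold. Say that a set of colors
\emph{hits} a pair if it contains one of its candidates.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $F$ contain at most half of each pool, and fix all of a key
except its last entry $\alpha$. For some $\alpha$, every pair with
this key has a candidate outside $F$.
\item A set of at most $p$ colors hits at most $26(p+t)\lambda$ pairs
in any $t$ boxes, and at most $20p\lambda+t\Lambda/6$ pairs with any
$t$ keys.
\item Fix a tree key $\kappa$, values $h,f,d$, and a tree box $X$
with a different key. For at most $20\lambda$ values of $\rho$ does
some pair $(\kappa,(h,f,d,\rho,\gamma))$ share a candidate with a
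pair in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each pair $4\lambda$ slots. Independently for each key, fill its
slots by a uniformly random injection that respects the pools. The
pools are large enough for this. The probability that given slots all
receive colors from a fixed set is at most the product of the
individual probabilities. So if $\mu$ slots of some family are
expected to do so, then for $m\geq6\mu$ the probability that at least
$m$ do is at most $\mu^m/m!\leq2^{-m}$.

In (i), a fixed $\alpha$ fails with probability at most
$p^32^{-4\lambda}\leq1/p$. All values fail with probability at most
$p^{-p^3}$, and there are at most $2^{p^3}p^{13}$ cases.

In (ii), for a fixed set of at most $p$ colors, we have
$\mu\leq L^2P\lambda^4\cdot4\lambda\cdot p/N\leq1$ for a box. For a
key of any type we have
$\mu\leq P^2L\lambda^4\cdot4\lambda\cdot p/N\leq\Lambda/\lambda$.
Apply the tail bound to the union of $t$ boxes or keys, with
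$m=20(p+t)\lambda+6\mu$, where $\mu$ is now the total expectation.
For each $t$ there are at most $p^{3p+13t}$ cases, and each has
probability at most $p^{-20(p+t)}$.

In (iii), first fix the candidates of $X$. Then
$\mu\leq(4P\lambda^5)(4L^2P\lambda^5)/N\leq1$. So each of at most
$p^{15}$ cases has probability at most $p^{-20}$.

The sum of all these probabilities is less than $1$.
\end{proof}

\subsection{Labels and colors}

We color the cells from the root downwards. Let $C'$ be the current
cell, and consider its guards in visible cells. For a unit of ball
vertices, \emph{block} the colors of all ball vertices among these
guards. For a unit of leg vertices, block the colors of all leg
vertices among them whose height is in the window of the unit. By
\eqref{eq:ballcount} and \eqref{eq:legcount}, at most half of each
pool is blocked. Use Lemma~\ref{lem:palettes}(i) to choose
$\kappa(C')$, and then the other keys. In each unit, fix an unblocked
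candidate for each label. A vertex receives the candidate fixed for
its label. It remains to choose $\rho$ and $\gamma$.

In an opening or refining ladder, the \emph{neighbors} of an index
$i$ are the indices within distance $q$. In a main ladder, they are
$i$ itself and the $q$ nearest indices on each side in $A_{\beta(i)}$
if $i$ is long, or among the short indices of birth $\beta(i)$ if $i$
is short. A vertex $z\in C'$ \emph{points to} another vertex
$u\in C'$ if one of the following holds:
\begin{itemize}
\item $u\in\Gd_{C'}(z)$;
\item $u$ is on a rung whose index is a neighbor of $i$, in the
ladder of $z$, where $i=\pi(z)$ if $z$ is a tree vertex, and
$i\in I(z)$ otherwise;
\item $z$ is long and $u$ is in a cluster near $\pi(z)$.
\end{itemize}
This is a \emph{conflict} if $z$ and $u$ have the same kind and also
the same level (for ball vertices) or height (for leg vertices). We
shall give conflicting vertices different values of $\rho$ or
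$\gamma$. Recall that a digraph with out-degrees at most $k$ has a
proper coloring with $2k+1$ colors.

A vertex that is not long has
$\Oh(q+L\lambda+\Lambda\lambda^2)=\Oh(p)$ outgoing conflicts. For
such vertices we let $\rho$ be a proper coloring, and put $\gamma=1$
where it is needed.

For long vertices we choose $\rho$ at random. Let $\mathcal S$
consist of the following sets of long vertices:
\begin{itemize}
\item for each long index $i$ and each $\ell\geq\beta(i)$, the tree
vertices of level $\ell$ on the rungs indexed by the neighbors of
$i$;
\item for each tier of each cluster and each interval of levels, the
vertices of the tier on these levels.
\end{itemize}
Each set has at most $p^2$ vertices. By \eqref{eq:own} and the bound
on the number of clusters containing a vertex, each vertex is in at
most $p^2$ sets. For a tree box $X$ with a key other than
$\kappa(C')$, let $D_X(v)$ be the set of at most $20\lambda$ values
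of $\rho$ from Lemma~\ref{lem:palettes}(iii), for the key
$\kappa(C')$ and the height, level and class of $v$.

\begin{lemma}\label{lem:spread}
The values $\rho(v)$ of the long vertices can be chosen so that, for
every $S\in\mathcal S$,
\[
|\{v\in S:\rho(v)\in D(v)\}|\leq120\lambda\,(1+|S|/P)
\]
whenever $D$ is one of the functions $D_X$, or is constantly equal to
a one-element set.
\end{lemma}

\begin{proof}
Choose the values independently and uniformly. The expected count is
at most $20\lambda|S|/P$. So, by the tail bound used above, each
inequality fails with probability at most $p^{-20}$. There are at
most $p^8$ functions $D$, so each of these events shares a variable
with at most $p^{12}$ others. The Lov\'asz Local Lemma~\cite{EL75}
applies.
\end{proof}

The outgoing conflicts of a long vertex are covered by
$\Oh(\lambda^2)$ sets of $\mathcal S$ of size $\Oh(q)$, and by
$\Oh(\lambda)$ further vertices from (G1). Here we use that short
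rungs contain no long vertices. By Lemma~\ref{lem:spread}, only
$\Oh(\lambda^3)$ of these conflicts join vertices with the same
$\rho$. We choose $\gamma$ to separate them. This completes the
coloring.

\begin{lemma}\label{lem:distinct}
Let $z$ and $u$ be distinct vertices with $|h(z)-h(u)|<P$. If $z$
points to $u$, or if $u\in\Gd_C(z)$ for a cell $C$ visible from the
cell of $z$, then $z$ and $u$ have different colors.
\end{lemma}

\begin{proof}
We may assume that they use the same pool. Then they have the same
kind and, if they are leg vertices, the same height. In the first
case they belong to the same unit and have different labels. In the
second case the color of $u$ is blocked for the unit of $z$.
\end{proof}

\section{Subgraphs with few colors}\label{sec:cheap}

Call a connected subgraph \emph{cheap} if it avoids the outer
triangle and has at most $p$ colors. Call it \emph{narrow} if any two
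of its heights differ by less than $P$. In this section $H$ is cheap,
and $K$ is its set of colors. We assume that $H$ is narrow until
Lemma~\ref{lem:narrow}, which shows that this is automatic.

Each vertex of $H$ has a pair, formed by its key and its label, and
$K$ hits this pair. Two vertices of $H$ in the same cell have
different pairs if they have different colors or heights, or if they
are ball vertices of different levels.

\begin{lemma}\label{lem:rainbow}
Among $q$ consecutive rungs of an opening or refining ladder, at most
$2p$ have an interior vertex in $H$. Among $q$ consecutive elements
of $A_\ell$ in a main ladder, where $\ell\leq L+1$, at most $2p$
index a rung with an interior vertex of $H$ of level at least $\ell$.
\end{lemma}

\begin{proof}
Pick one such vertex on each rung. By \eqref{eq:own} and
Lemma~\ref{lem:ladder}(iii), no vertex is picked more than twice. Of
any two of the indices, one is a neighbor of the other; in a main
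ladder the one born earlier is a neighbor of the one born later. So
distinct picked vertices have distinct colors, by
Lemma~\ref{lem:distinct}.
\end{proof}

Let $\lambda^2\leq d\leq L$. A box is \emph{$d$-heavy} if $K$ hits at
least $d/200$ of its pairs. A key is \emph{heavy} if $K$ hits at
least $\Lambda/3$ of its pairs. If there are $t$ $d$-heavy boxes,
with $x$ hit pairs in total, then Lemma~\ref{lem:palettes}(ii) gives
$x\leq26(p+t)\lambda\leq26p\lambda+x/2$. Hence
\begin{equation}\label{eq:heavy}
\text{$K$ hits at most $52p\lambda$ pairs in $d$-heavy boxes.}
\end{equation}
Similarly, there are at most $120p\lambda/\Lambda$ heavy keys.

A tree box with key $\kappa$ is \emph{$d$-exposed} if its band is
within distance $2$ of
\begin{itemize}
\item the band of a $d$-heavy box whose key equals or extends
$\kappa$, or
\item a band in the anchor of a heavy key that extends $\kappa$.
\end{itemize}
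The two bounds above show that
\begin{equation}\label{eq:exposed}
\text{there are $\Oh(p\lambda/d)$ $d$-exposed tree boxes.}
\end{equation}
The next two lemmas give the two ways in which $H$ exposes a box. In
both, $C$ is an ordinary cell.

\begin{lemma}\label{lem:run}
Suppose that $H$ has $d$ ball vertices in $C$ with different pairs,
all at heights within $L$ of an integer $t$. Then one of these pairs
is in a $d$-heavy box, and the tree box with key $\kappa(C)$ whose
band contains $t$ is $d$-exposed.
\end{lemma}

\begin{proof}
It suffices to show that the pairs lie in at most $200$ boxes. They
use at most three bands. Consider a side pocket that has one of the
vertices inside. The trail of this vertex ends on the subpath of $B$
between the two sides of the pocket, at a height in $[t-2L,t+2L]$. If
all heights on this subpath are in that range, there are at most $25$
possible anchors. Otherwise the subpath contains an edge with exactly
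one end in the range. By (D2) there are at most $11$ such edges, and
each belongs to the subpath of at most one pocket. Counting the tree
unit as well, we get at most $3\cdot37$ boxes.
\end{proof}

\begin{lemma}\label{lem:passage}
Let $\Gamma$ be a path in $H$ whose ends $y,y'$ are on the boundary
of a side pocket $F$ of $C$, not both in $B$, and whose other
vertices are inside $F$. Suppose that one of these other vertices is
not in $C$, and let $w$ be the first such vertex starting from $y$.
If all vertices before $w$ are in $W\cup B$, then some key that
extends $\kappa(C)$ and has the anchor of $F$ is heavy.
\end{lemma}

\begin{proof}
For $1\leq r\leq\Lambda$, let $\Delta_r$ be the disc that has $w$
inside after round $r$. Walking along $\Gamma$ from $w$ in both
directions, we first reach the boundary of $\Delta_r$ at two distinct
vertices. The one towards $y$ is in $W\cup B$, and they are not both
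in $B$. By \eqref{eq:round}, one of them, say $x_r$, is not old in
round $r$. So $x_r$ lies on a side of a pocket that was created in
round $r$ and contains $\Delta_r$. Thus $x_r$ is a guard of every
vertex inside $\Delta_r$, and in particular of $x_{r'}$ for $r'>r$.
By Lemma~\ref{lem:distinct}, $x_1,\dots,x_\Lambda$ have different
colors. As $H$ meets at most two windows, they lie in at most three
units, all with the anchor of $F$.
\end{proof}

A tree vertex on a side of $F$ has height within $L$ of the end of
that side in $B$. So Lemma~\ref{lem:passage} exposes, for every $d$,
the box of each tree vertex of $C$ whose height is within $L$ of the
height of a tree vertex on a side of $F$.

\begin{lemma}\label{lem:deep}
Let $v\in H$ be a long vertex of class $d\geq\lambda^2$ that is not
in the top cell of $H$. Then the box containing the pair of $v$ is
$d$-exposed.
\end{lemma}

\begin{proof}
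Let $C$ be the cell of $v$, and put $\tau=\tau(\pi(v))$. Then
$1\leq\tau\leq f(v)-d$ and $f(v)+d\leq L$. Follow a path in $H$ from
$v$ to the boundary of $\Delta_C$. Stop at the first vertex $u$ whose
level or height differs from that of $v$ by $d$, or which has a
neighbor in $Y$. The segment from $v$ to $u$ lies in $W$, and its
levels are at least $\tau$.

Suppose that the segment has a vertex outside $C$, and let $w$ be the
first one. By (D2), $w$ is inside a side pocket. The path enters this
pocket from a tree vertex of the segment, and later leaves it.
Lemma~\ref{lem:passage} and the remark after it finish the proof.

So assume that the segment lies in $C$. If the level or the height
has changed by $d$, the segment has $d$ different pairs. Otherwise
$u$ has a neighbor in $Y$, and so lies on a short rung by
Lemma~\ref{lem:ladder}(i). The segment then meets all rungs between
$Q_{\pi(v)}$ and this one. By the definition of $\tau$, their indices
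include $L$ consecutive elements of $A_\tau$. These rungs are met at
tree vertices of level at least $\tau$, which are distinct by
\eqref{eq:own} and have different colors by
Lemma~\ref{lem:distinct}. In both cases Lemma~\ref{lem:run} applies.
\end{proof}

\begin{lemma}\label{lem:visible}
Let $C_0$ be the top cell of $H$, and let $C'\neq C_0$ be a cell
meeting $H$. Then $C_0$ is visible from $C'$. In particular, $C_0$
and $C'$ have different names.
\end{lemma}

\begin{proof}
Consider the path of cells from $C_0$ to $C'$. For each opening cell
on it after $C_0$, say of stage $s$, the subgraph $H$ has a vertex
$y_s$ on the boundary of its disc. By (D2) and (D3), $y_s$ is in one
of the last two cells of stage $s-1$ on the path. It lies on a side
of a pocket containing that disc, so it is a guard of $y_{s'}$ for
every $s'>s$. By Lemma~\ref{lem:distinct}, $y_s$ and $y_{s'}$ have
different colors whenever $0<s'-s\leq p$. Hence the stages of $C_0$
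and $C'$ differ by at most $p$.

Now suppose that $C_0$ is followed by $C_1,\dots,C_{R+2}$ in its own
stage. Let $C=C_i$ with $1\leq i\leq R+1$, and let $Y,B,W$ refer to
$C$. The path $Y$ lies on the boundary of the disc that opened the
stage, so $H$ avoids $Y$. Thus $H$ has a path that starts in $B$,
then runs inside $\Delta_C$, and ends inside a forward pocket of $C$.
By (D2) it passes through all the levels $1,\dots,L$. Stop it when
its level first reaches $L$, or its height has first changed by $L$.
After its initial vertex, this segment lies in $W$.

If all these vertices are in $C$, they have $L$ different pairs, and
Lemma~\ref{lem:run} applies. Otherwise the first one outside $C$ is
inside a side pocket, which the path later leaves at a vertex not in
$B$, and Lemma~\ref{lem:passage} applies. Either way, some tree box
with key $\kappa(C_i)$ is $L$-exposed. The cells $C_1,\dots,C_{R+1}$
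have different names, and $R\geq p\lambda^2/L$. This
contradicts~\eqref{eq:exposed}.
\end{proof}

\begin{lemma}\label{lem:narrow}
Every cheap subgraph is narrow.
\end{lemma}

\begin{proof}
Otherwise there is a cheap path $\Gamma$ whose heights take exactly
$P$ consecutive values. It is narrow, so the previous lemmas apply
with $H=\Gamma$. Put $b=\lambda^2$. Call a pair \emph{certified} if
it is hit by $K$ and lies in a $b$-heavy box or in a $b$-exposed tree
box. By \eqref{eq:heavy}, \eqref{eq:exposed} and
Lemma~\ref{lem:palettes}(ii), there are $\Oh(p\lambda)$ certified
pairs.

Among the heights of $\Gamma$, choose at least $p\lambda^2/3$
disjoint \emph{strips} of $b^2+b$ consecutive values. We show that
all but $\Oh(p)$ strips contain the height of a vertex with a
certified pair. Different strips give different pairs, so this is a
contradiction.

At most $p$ strips contain the height of a leg vertex of $\Gamma$,
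since these vertices use different pools. Fix any other strip, and a
subpath $\Gamma_0$ of $\Gamma$ whose set of heights is this strip.
All its vertices are ball vertices. Let $C$ be its top cell. If the
vertices of $\Gamma_0$ in $C$ have at least $b$ heights, we are done
by Lemma~\ref{lem:run}.

Otherwise more than $b$ consecutive values of the strip are missed by
these vertices. So some component $\Gamma_1$ of $\Gamma_0-C$ has at
least $b$ heights. It lies inside the disc $\Delta$ of a child of
$C$, and one of its ends $y$ is adjacent to a ball vertex of $C$,
which is on the boundary of $\Delta$. By (D2), $\Delta$ opens a new
stage. By (D3), a vertex with a neighbor on the boundary of $\Delta$
is not inside a side pocket of this stage, nor inside a disc of a
later stage. So $y$ is a tree vertex of an ordinary cell $C'$ of this
stage. The path $\Gamma_1$ lies inside $\Delta$ and has no leg
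vertex. It therefore avoids the boundary of $\Delta_{C'}$, and stays
inside that disc.

If $\Gamma_1$ lies in $C'$, we are again done by Lemma~\ref{lem:run}.
Otherwise let $w$ be its first vertex outside $C'$, starting from
$y$. The predecessor of $w$ is a ball vertex of $C'$, so $w$ is
inside a side pocket $F$ of $C'$. Let $y_0$ be the last vertex before
$w$ on the boundary of $F$. It is a tree vertex. Continue along
$\Gamma$ beyond $w$. If $\Gamma$ reaches the boundary of $F$ again,
then Lemma~\ref{lem:passage} shows that the pair of $y_0$ is
certified.

In the remaining case an end of $\Gamma$ is inside $F$. This end and
$F$ determine $y_0$, and hence the strip. For a given end there is at
most one such $F$ per stage. Since $C'$ meets $\Gamma$,
Lemma~\ref{lem:visible} leaves at most $p+1$ possible stages. So this
case occurs for at most $2(p+1)$ strips.
\end{proof}

\section{Finding a unique color}\label{sec:proof}

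\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a connected subgraph with at most $p$ colors. If it meets
the outer triangle, it has a unique color. So assume that $H$ is
cheap, and hence narrow. Let $C_0$ be its top cell, and let $J=J(H)$
be its interval in its first ladder.

Suppose that some $u\in H$ lies in $\Gd(i)$ for all $i\in J$. By
Lemma~\ref{lem:ladder}(iv), $u$ is a guard of every vertex of $H$. By
Lemmas~\ref{lem:visible} and~\ref{lem:distinct}, its color is unique.
In particular, it suffices to find a set $\Phi$ used in the
definition of the guards such that $1\leq|J\cap\Phi|\leq p^2$. Indeed,
Lemma~\ref{lem:ruler} then gives a rung that meets $H$ and whose
interior vertices lie in $\Gd(i)$ for all $i\in J$.

If the first ladder is opening or refining, then $|J|\leq2p$ by
Lemma~\ref{lem:rainbow}, and we are done. So assume that it is a main
ladder.

\medskip\noindent\emph{Short and marginal indices.}
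Suppose that $J$ contains a short index, and let $\ell$ be the least
birth of a short index in $J$. For each short $i\in J$, pick
$v_i\in H\cap Q_i$. Then $\pi(v_i)$ is a short index in $J$ of birth
at most $f(v_i)$. So $\ell\leq f(v_i)\leq L$. If $i$ has birth
$\ell$, then $\pi(v_i)=i$ by \eqref{eq:own}. For $p+1$ consecutive
short indices of birth $\ell$, the vertices $v_i$ would have
different colors by Lemma~\ref{lem:distinct}. Hence $J$ has between
$1$ and $p$ short indices of birth $\ell$, and we are done.

So all indices in $J$ are long. If one of them is marginal, we are
done, as $J$ has fewer than $p^2$ marginal indices. If $|J|<2q$, we
are done by taking for $\Phi$ the set of long indices. Assume that
neither case occurs.

Let $\beta_0$ be the least birth in $J$. Every vertex of $H$ on the
main ladder has level at least $\beta_0$. We claim that $\tau$ is
constant on $J$, and at most $\beta_0$. For $\ell<\beta_0$ we have
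$A_\ell\cap J=\emptyset$, so the counts in the definition of $\tau$
are the same for all $i\in J$. For $\ell=\beta_0$, the first element
of $A_{\beta_0}\cap J$ is not marginal. So at least $L$ elements of
$A_{\beta_0}$ lie between $J$ and the nearest short index on its
left. The same holds on the right, and the claim follows.

\medskip\noindent\emph{Choosing a cluster.}
Let $\ell^*\leq L+1$ be least such that $|A_{\ell^*}\cap J|\geq2q$.
Lemma~\ref{lem:rainbow} gives $|A_{\beta_0}\cap J|\leq2p$, so
$\beta_0<\ell^*$. Let $m\in[\beta_0,\ell^*-1]$ be divisible by the
largest possible power of two. Then
\[
m^-<\beta_0,\qquad m^+\geq\ell^*,\qquad 1\leq|A_m\cap J|<2q.
\]
By Lemma~\ref{lem:ruler}, some $i^*\in A_m\cap J$ lies in $A_m[i]$
for all $i\in J$. As $|A_{m^+}\cap J|\geq2q$, there are consecutive
elements $i_1<\dots<i_q$ of $A_{m^+}$, all in $J$, that begin or end
with $i^*$. They define a cluster near every index in $J$.

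All the rungs $Q_{i_s}$ meet $H$. By Lemma~\ref{lem:rainbow}, at most
$2p\leq q/8$ of them do so at level $m^+$ or more. Each of the others
has a vertex $v\in H$ with $\beta_0\leq f(v)<m^+$. Since
$I(v)\subseteq J$, this vertex is in the cluster.

\medskip\noindent\emph{Choosing a tier.}
Let $n_j$ be the number of vertices of $H$ in tier $j$. Among the
$q_j$ rungs that define this tier, let $c_j$ be the fraction that
contain such a vertex. Then $c_0\geq7/8$. The rungs counted by $c_j$
form at most $n_j$ runs of consecutive ones, and a run of length $r$
includes at least $(r-1)/2$ rungs of the next tier. Hence
\[
c_{j+1}\geq c_j-n_j/q_j.
\]
If $n_j<q_j/(4\lambda)$ for all $j$, then $c_j>1/2$ for $j=\log q$.
This gives $n_j\geq1=q_j$, a contradiction. So we can fix $j$ with
$n_j\geq q_j/(4\lambda)$.

The depth of these $n_j$ vertices depends only on their level,
because $\tau$ is constant on $J$. Those of class $d$ lie in two
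intervals of at most $2d$ levels each, and there are at most
$\lambda/2$ classes. So there is a set $Z$ of vertices of $H$ in tier
$j$, all of the same class $d$ and within one interval of at most
$2d$ levels, such that
\[
|Z|\geq\frac{q_j}{4\lambda^2}.
\]
If $q_jd\leq p\lambda^6$, then (G2) gives $Z\subseteq\Gd(i)$ for all
$i\in J$, and we are done. So assume that $q_jd>p\lambda^6$. In
particular, $d\geq\lambda^2$.

\medskip\noindent\emph{Not all colors of $Z$ can be repeated.}
Let $u\in Z$, and suppose that another vertex $v\in H$ has the color
of $u$. Then $v$ is a long vertex of class $d$. It is not in $C_0$,
for otherwise the cluster would be near $\pi(v)\in J$, and $v$ would
point to $u$. By Lemma~\ref{lem:visible}, the key of $v$ differs from
$\kappa(C_0)$. By Lemma~\ref{lem:deep}, the tree box $X$ containing
the pair of $v$ is $d$-exposed. Finally, $\rho(u)\in D_X(u)$, since
the pairs of $u$ and $v$ share a candidate.

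The set $Z$ is contained in a member of $\mathcal S$ with at most
$2dq_j$ vertices. By \eqref{eq:exposed} and Lemma~\ref{lem:spread},
the number of vertices of $Z$ whose color is repeated in $H$ is at
most
\[
\Oh\Bigl(\frac{p\lambda}{d}\Bigr)\cdot
120\lambda\Bigl(1+\frac{2dq_j}{P}\Bigr)
=\Oh\Bigl(\frac{p\lambda^2}{d}+\frac{q_j}{\lambda^4}\Bigr)
=\Oh\Bigl(\frac{q_j}{\lambda^4}\Bigr)<|Z|.
\]
So some vertex of $Z$ has a unique color in $H$. The coloring is
therefore $p$-centered.
\end{proof}

\section{Open problems}\label{sec:open}

The first question is how far the exponent can be lowered.

\begin{problem}
What is the infimum of the reals $\alpha$ such that planar graphs
satisfy $\chi_p(G)=\Oh(p^\alpha)$? By Theorem~\ref{thm:main} it is at
most $8/3$, and by~\cite{DFMS21} it is at least $2$.
\end{problem}

In our proof, the guards require about $p^3/L$ colors, while keeping
the palettes almost disjoint requires about $p^2L^2$. The exponent
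$8/3$ balances these two terms. One factor $L$ in the second term is
spent on recording the heights of tree vertices. A cheaper way to
prove Lemma~\ref{lem:narrow} would be a natural first step towards a
better bound.

Planarity enters only through the ladders, which suggests that the
method extends further.

\begin{problem}
Does the bound $p^{8/3+o(1)}$ hold for graphs of bounded Euler genus,
or more generally for $K_{3,t}$-minor-free graphs with $t$ fixed?
\end{problem}

Finally, the unique color that we find is not the first one in any
vertex ordering fixed in advance. So the argument gives no bound on
weak coloring numbers, and does not address the conjecture of Joret
and Micek~\cite{JM22} about them. It also relies on palettes whose
existence is shown by a union bound.

\begin{problem}
Can a $p$-centered coloring of a planar graph $G$ with $p^{8/3+o(1)}$
colors be computed deterministically in time polynomial in $p$ and
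$|V(G)|$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{DFMS21}
M.~D\k{e}bski, S.~Felsner, P.~Micek, and F.~Schr\"oder.
Improved bounds for centered colorings.
\emph{Advances in Combinatorics}, 2021:8.

\bibitem{DJMMUW20}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and
D.~R. Wood.
Planar graphs have bounded queue-number.
\emph{J. ACM}, 67(4), 2020.

\bibitem{DS20}
Z.~Dvo\v{r}\'ak and J.-S. Sereni.
On fractional fragility rates of graph classes.
\emph{Electron. J. Combin.}, 27(4), 2020.

\bibitem{EFF85}
P.~Erd\H{o}s, P.~Frankl, and Z.~F\"uredi.
Families of finite sets in which no set is covered by the union of
$r$ others.
\emph{Israel J. Math.}, 51:79--89, 1985.

\bibitem{EL75}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on $3$-chromatic hypergraphs and some related
questions.
In \emph{Infinite and Finite Sets}, pages 609--627. North-Holland,
1975.

\bibitem{HOQRS17}
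J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and
S.~Siebertz.
On the generalised colouring numbers of graphs that exclude a fixed
minor.
\emph{European J. Combin.}, 66:129--144, 2017.

\bibitem{HLMR26}
J.~Hodor, H.~La, P.~Micek, and C.~Rambaud.
Centered colorings and weak coloring numbers in minor-closed graph
classes.
arXiv:2603.13097, 2026.

\bibitem{JM22}
G.~Joret and P.~Micek.
Improved bounds for weak coloring numbers.
\emph{Electron. J. Combin.}, 29(1):P1.60, 2022.

\bibitem{KY03}
H.~A. Kierstead and D.~Yang.
Orderings on graphs and game coloring number.
\emph{Order}, 20:255--264, 2003.

\bibitem{L92}
N.~Linial.
Locality in distributed graph algorithms.
\emph{SIAM J. Comput.}, 21:193--201, 1992.

\bibitem{NO06}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
Tree-depth, subgraph coloring and homomorphism bounds.
\emph{European J. Combin.}, 27:1022--1041, 2006.

\bibitem{NO08}
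J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
Grad and classes with bounded expansion I. Decompositions.
\emph{European J. Combin.}, 29:760--776, 2008.

\bibitem{PS21}
M.~Pilipczuk and S.~Siebertz.
Polynomial bounds for centered colorings on proper minor-closed graph
classes.
\emph{J. Combin. Theory Ser. B}, 151:111--147, 2021.

\end{thebibliography}

\end{document}
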